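\documentclass[10pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newenvironment{pf}{\noindent{\bf Proof.}}
{\enspace\vrule height5pt depth0pt width5pt\bigskip}

\begin{document}

\title{The sharp bound on the fractional chromatic number of $K_4$-free graphs of maximum degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(k)$ be the infimum of $k-\chi_f(G)$, where $\chi_f$ denotes the fractional chromatic number and $G$ ranges over the connected $K_k$-free graphs of maximum degree $k$ other than $C_8^2$ and $C_5\boxtimes K_2$.
King, Lu and Peng showed that $f(k)\geq 2/67$ for $k\geq 4$, and they conjectured that $f(4)=f(5)=1/3$.
Hu and Peng raised the lower bound to $1/8$.
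We prove the conjecture.
In particular, every connected $K_4$-free graph of maximum degree at most four other than $C_8^2$ has fractional chromatic number at most $11/3$, and this is best possible.
\end{abstract}

\section{Introduction}

In an {\it $(a:b)$-coloring} of a graph $G$, each vertex gets $b$ colors out of a palette of $a$ colors, and no color appears on both ends of an edge.
The least possible value of $a/b$ is the {\it fractional chromatic number} $\chi_f(G)$.
This number is the optimum of a linear program.
By duality, it is also the largest value of $w(V(G))$ over the nonnegative vertex weights $w$ that give weight at most $1$ to each independent set \cite{su}.
Constant weights show that $\chi_f(G)\geq |V(G)|/\alpha(G)$, where $\alpha(G)$ is the independence number.

Let $G$ be a connected graph of maximum degree $k\geq 3$.
If $G\neq K_{k+1}$, then $\chi_f(G)\leq k$ by Brooks' Theorem, and equality holds when $G$ contains $K_k$.
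Albertson, Bollob\'as and Tucker \cite{abt} found two $K_k$-free graphs that also attain equality: the square $C_8^2$ of the $8$-cycle, and the strong product $C_5\boxtimes K_2$.
King, Lu and Peng \cite{klp} proved that there are no others, and asked how far below $k$ the remaining graphs lie.
They defined $f(k)$ as the infimum of $k-\chi_f(G)$ over all connected $K_k$-free graphs $G$ of maximum degree $k$ except $C_8^2$ and $C_5\boxtimes K_2$.
The graphs $C_{11}^2$ and $C_7\boxtimes K_2$ have independence number three, so $f(4)\leq 4-11/3=1/3$ and $f(5)\leq 5-14/3=1/3$.

\begin{conj}[King, Lu and Peng \cite{klp}] \label{conjecture}
$f(4)=f(5)=1/3$.
\end{conj}

We summarize what is known about $f$.
For $k=3$, a sequence of bounds beginning with Hatami and Zhu \cite{hz} reached $f(3)\geq 2/15$ in the work of Liu \cite{liu}, and then Dvo\v{r}\'ak, Sereni and Volec \cite{dsv} showed that $f(3)=1/5$.
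A theorem of Reed \cite{reed} gives $f(k)=1$ for large $k$, and a recent preprint of Chen \cite{chen} gives this for $k\geq 750$.
King, Lu and Peng \cite{klp} proved $f(k)\geq 2/67\approx 0.030$ for all $k\geq 4$.
Edwards and King \cite{ek} obtained better bounds for $k\geq 6$.
For $k=4$ and $k=5$, the best earlier bound that we know of is $f(k)\geq 1/8$, due to Hu and Peng \cite{hp}.
For $k=4$ it says that $\chi_f(G)\leq 31/8=3.875$.
Our main result replaces this with the optimal value $11/3\approx 3.667$.

\begin{theorem} \label{main}
Let $G$ be a $K_4$-free graph of maximum degree at most four.
If no component of $G$ is isomorphic to $C_8^2$, then $\chi_f(G)\leq 11/3$.
\end{theorem}

Together with a reduction from \cite{klp}, this settles Conjecture \ref{conjecture}.

\begin{theorem} \label{gap}
$f(4)=f(5)=1/3$, and $f(k)\geq 1/3$ for every $k\geq 4$.
\end{theorem}

The proof of Theorem \ref{main} uses no computer search, and no outside result except linear programming duality.

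\section{Outline of the proof and notation}

The proof has two parts.
The first deals with graphs in which no edge lies in two triangles.
For optimal dual weights, every color class of an optimal coloring is an independent set of maximum weight.
Local exchanges show that such a set satisfies a certain linear inequality, and the sum of these inequalities over all color classes gives the bound $11/3$.
The idea of counting vertices with exactly one neighbor in a maximum independent set goes back to Fajtlowicz \cite{faj}, and it underlies the fractional version of Reed's bound \cite{mr}.
Our charging scheme is in the spirit of the analysis of weighted local search, as in \cite{berman}.

The second part shows that no edge of a minimum counterexample lies in two triangles.
Here we use the main idea of Liu \cite{liu}.
To color a piece of a graph last, Liu places an auxiliary {\it boundary-graph} on its neighbors, chosen so that colorings which respect it leave usable lists on the piece.
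When one boundary-graph is not enough, he lets two of them {\it cooperate} and combines the resulting colorings.
We adapt this in two ways.
First, we average the boundary colorings before extending them.
This handles an edge in three triangles, where none of our three boundary colorings need extend, but their average does.
Second, we allow {\it weak} edges, whose ends may share two thirds of their colors.
Adding a weak edge never creates an obstruction, which removes most of the case analysis.
The basic operations of identifying two vertices and of adding an edge next to a deleted clique are standard; see \cite{ek,hp,klp} for their use on this problem.

Section 3 carries out the first part, states the two lemmas that make up the second part, and deduces Theorems \ref{main} and \ref{gap}.
Section 4 proves the first of these lemmas.
Section 5 contains list coloring results for three small graphs, and Section 6 uses them to prove the second lemma.
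Section 7 has some remarks and questions.

We now fix our terminology.
Graphs are finite and simple, and ``contains'' refers to subgraphs that need not be induced.
We write $C_8^-$ for any graph obtained from $C_8^2$ by deleting one edge.
A {\it diamond} $(xy;a,b)$ consists of two triangles $xya$ and $xyb$ with $a\neq b$.
Its {\it spine} is $xy$ and its {\it tips} are $a$ and $b$.
A {\it book} consists of three triangles on a common edge, again called the spine, and its other three vertices are its {\it pages}.
A {\it spindle} consists of two diamonds $(x_1y_1;z,c_1)$ and $(x_2y_2;z,c_2)$ that share only $z$, together with the edge $c_1c_2$.
The two diamonds are its {\it sides} and $z$ is its {\it apex}.

Our palette is $\Omega=[0,11)$.
A {\it color set} is a finite union of intervals $[s,t)\subseteq\Omega$.
Its {\it size} $|A|$ is its total length, and an {\it $r$-set} is a color set of size $r$.
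We write $\langle i,j,k\rangle$ for $[i-1,i)\cup[j-1,j)\cup[k-1,k)$.

A {\it pair} $(G,W)$ is a graph $G$ with a set $W\subseteq E(G)$.
The edges in $W$ are {\it weak} and the others are {\it strong}, and subgraphs inherit this distinction.
A {\it coloring} of $(G,W)$ gives a $3$-set $\phi(v)$ to each vertex $v$ so that
$$\phi(u)\cap\phi(v)=\emptyset \mbox{ if $uv$ is strong,}\qquad |\phi(u)\cap\phi(v)|\leq 2 \mbox{ if $uv$ is weak.}$$
By the linear programming description of $\chi_f$, the pair $(G,\emptyset)$ has a coloring if and only if $\chi_f(G)\leq 11/3$.
We call $(G,W)$ {\it admissible} if $G$ has maximum degree at most four and $G-W$ contains neither $K_4$ nor $C_8^2$.
A {\it minimum counterexample} is an admissible pair with no coloring that has $|V(G)|$ minimum and, subject to that, $|W|$ minimum.
If an operation joins two vertices more than once, we keep a single edge, which is strong if any of its copies is strong.

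Given color sets $F(v)$, we follow \cite{liu} and call a coloring $\phi$ {\it $F$-avoiding} if $\phi(v)\cap F(v)=\emptyset$ for all $v$.
Whenever a set $S\subseteq V(G)$ and a coloring $\psi$ of $G-S$ are under discussion, $F(v)$ denotes, for $v\in S$, the union of the sets $\psi(u)$ over the neighbors $u$ of $v$ outside $S$.
Any $F$-avoiding coloring of $G[S]$ then extends $\psi$ to $G$.

\section{Proof of Theorem \ref{main}}

We begin with the inequality that produces the number $11/3$.

\begin{lemma} \label{exchange}
Let $G$ be a graph of maximum degree at most four that contains no diamond.
Let $w$ be a nonnegative weight function on $V(G)$, and let $I$ be an independent set of maximum weight.
Put $t(v)=|N(v)\cap I|$.
Then
$$\sum_{v\notin I}(3-t(v))\,w(v)\leq 4w(I).$$
\end{lemma}

\begin{pf}
For $v\notin I$, let $\sigma(v)=w(N(v)\cap I)+(t(v)-3)w(v)$.
Since $\sum_{v\notin I}w(N(v)\cap I)=\sum_{u\in I}\deg(u)w(u)$, the lemma is equivalent to
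\begin{equation} \label{goal}
\sum_{v\notin I}\sigma(v)+\sum_{u\in I}(4-\deg(u))\,w(u)\geq 0.
\end{equation}
If $v\notin I$ and $t(v)=0$, then $w(v)=0$ by the choice of $I$, so $\sigma(v)=0$.
For $u\in I$, let $P(u)$ be the set of vertices whose only neighbor in $I$ is $u$, and let
$$\delta(u)=-\sum_{v\in P(u)}\sigma(v)=2w(P(u))-|P(u)|\,w(u).$$
Every independent subset of $P(u)$ has weight at most $w(u)$, as it can replace $u$ in $I$.
Also, $G[N(u)]$ has maximum degree at most one, since $G$ contains no diamond.

Give each $u\in I$ four {\it slots}: one for each neighbor, and $4-\deg(u)$ {\it empty} ones.
The $4-|P(u)|$ slots that do not belong to vertices of $P(u)$ are {\it open}.
Two types of vertices $u\in I$ place charges on their open slots.
\begin{itemize}
\item {\bf Type 1:} $P(u)$ consists of one vertex $a_u$.
At most one open slot belongs to a neighbor of $a_u$.
Choose two open slots that do not, and charge $w(a_u)/2$ to each.
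\item {\bf Type 2:} $|P(u)|\in\{2,3\}$ and $P(u)$ is not independent.
Then $P(u)$ spans exactly one edge $a_ub_u$, which we name so that $w(a_u)\leq w(b_u)$.
Charge $w(a_u)$ to each open slot.
\end{itemize}
A charge on the slot of a neighbor $v$ is said to be a charge on $v$.
Each charge made by $u$ is at most $w(a_u)\leq w(u)$.
A vertex charged by $u$ is not adjacent to $a_u$, nor to $b_u$ if $u$ has type 2.

\medskip
\noindent{\bf Claim 1:} The charges made by $u\in I$ add up to at least $\delta(u)$.

\noindent{\bf Proof of Claim 1:}
Let $k=|P(u)|$.
If $u$ has type 1, then $\delta(u)=2w(a_u)-w(u)\leq w(a_u)$.
If $u$ has type 2, then $P(u)\setminus\{a_u\}$ is independent, so
$$\delta(u)\leq 2w(a_u)-(k-2)w(u)\leq(4-k)w(a_u).$$
In the remaining cases, either $k=0$, or $k\geq 2$ and $P(u)$ is independent, or $k=4$ and $P(u)$ is the union of two independent sets.
Each of these gives $\delta(u)\leq 0$.
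$\Box$

\medskip
\noindent{\bf Claim 2:} If $t(v)\geq 2$, then the charges on $v$ add up to at most $\sigma(v)$.

\noindent{\bf Proof of Claim 2:}
If $t(v)\geq 3$, then $\sigma(v)\geq w(N(v)\cap I)$, which suffices.
So let $N(v)\cap I=\{u,u'\}$.
If $J\subseteq P(u)\cup P(u')$ is independent and contains no neighbor of $v$, then $J\cup\{v\}$ can replace $\{u,u'\}$ in $I$.
Hence
$$\sigma(v)=w(u)+w(u')-w(v)\geq w(J).$$
We choose $J$ so that $w(J)$ covers the charges.
If $v$ is not charged, take $J=\emptyset$.
If it is charged by $u$ alone, take $J=\{a_u\}$.
If it is charged by two vertices of type 1, let $J$ consist of the heavier of $a_u$ and $a_{u'}$.
Otherwise $v$ is charged by both, and we may assume that $u$ has type 2.
As $(a_ub_u;u,a_{u'})$ is not a diamond, some $c\in\{a_u,b_u\}$ is not adjacent to $a_{u'}$.
Then $J=\{c,a_{u'}\}$ has weight at least $w(a_u)+w(a_{u'})$.
$\Box$

\medskip
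The charges on the empty slots of $u$ add up to at most $(4-\deg(u))w(u)$.
So Claims 1 and 2 imply (\ref{goal}).
\end{pf}

\begin{lemma} \label{diamond-free}
If $G$ has maximum degree at most four and contains no diamond, then $\chi_f(G)\leq 11/3$.
\end{lemma}

\begin{pf}
Take an $(a:b)$-coloring with $a/b=\chi_f(G)$, and let $I_1,\dots,I_a$ be its color classes.
Take nonnegative weights $w$ with $w(V(G))=a/b$ such that each independent set has weight at most $1$.
Since $\sum_jw(I_j)=b\,w(V(G))=a$, each $I_j$ has weight exactly $1$.
So Lemma \ref{exchange} applies to every $I_j$.
A vertex $v$ lies outside $a-b$ of the classes, and the numbers $|N(v)\cap I_j|$ for these classes add up to $b\deg(v)\leq 4b$.
Summing the $a$ inequalities gives $(3(a-b)-4b)\,a/b\leq 4a$.
That is, $3a\leq 11b$.
\end{pf}

The next two lemmas are proved in Sections 4 and 6, respectively.

\begin{lemma} \label{no K4}
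If $(G,W)$ is a minimum counterexample, then $G$ is $K_4$-free and $W=\emptyset$.
\end{lemma}

\begin{lemma} \label{no diamond}
If $(G,W)$ is a minimum counterexample, then $G$ contains no diamond.
\end{lemma}

In a graph of maximum degree at most four, a copy of $C_8^2$ is a component.
So Theorem \ref{main} is the case $W=\emptyset$ of the following.

\begin{theorem} \label{strong main}
Every admissible pair has a coloring.
\end{theorem}

\begin{pf}
A minimum counterexample would contain no diamond by Lemma \ref{no diamond}, and so it would have a coloring by Lemma \ref{diamond-free}.
\end{pf}

\begin{lemma}[{\cite[Lemma 2]{klp}}] \label{reduction}
We have $f(5)\geq\min\{f(4),1/3\}$, and $f(k)\geq\min\{f(k-1),1/2\}$ for every $k\geq 6$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{gap}:}
Theorem \ref{main} gives $f(4)\geq 1/3$, so $f(k)\geq 1/3$ for all $k\geq 4$ by Lemma \ref{reduction}.
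The graphs $C_{11}^2$ and $C_7\boxtimes K_2$ give equality for $k=4$ and $k=5$.
$\Box$

\section{Structure of minimum counterexamples}

In this section we prove Lemma \ref{no K4}.
The first observation lets us color the spine of a diamond or a book last.

\begin{lemma} \label{spine}
Let $X,Y,U$ be color sets with $|X|,|Y|\leq 3$ and $|U\cup(X\cap Y)|\leq 5$.
Then there are two disjoint $3$-sets, one avoiding $U\cup X$ and the other avoiding $U\cup Y$.
\end{lemma}

\begin{pf}
Enlarge $U$ to a $5$-set containing $X\cap Y$.
Now $Y\setminus U$ and $X\setminus U$ are disjoint subsets of the $6$-set $\Omega\setminus U$, each of size at most $3$.
Split $\Omega\setminus U$ into a $3$-set containing the former and a $3$-set containing the latter.
\end{pf}

\begin{lemma} \label{extend K4}
Let $K$ be a complete graph on $\{x,y,a,b\}$ in which $ab$ is weak, and let $|F(v)|\leq 3$ for each vertex $v$.
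Suppose that the sets $F(v)$ of any three vertices have an intersection of size at most $2$, and those of all four vertices have an intersection of size at most $1$.
Then $K$ has an $F$-avoiding coloring.
\end{lemma}

\begin{pf}
Since $|F(a)\cup F(b)|\leq 6$, we can enlarge $F(x)\cap F(y)$ to a $5$-set $U$ by adding colors outside $F(a)\cup F(b)$.
The sets $U\cap F(a)$ and $U\cap F(b)$ have size at most $2$, and their intersection has size at most $1$.
Enlarge them to $2$-sets $A,B\subseteq U$ without changing their intersection.
Put $\phi(a)=U\setminus A$ and $\phi(b)=U\setminus B$.
Then $|\phi(a)\cap\phi(b)|=1+|A\cap B|\leq 2$, and Lemma \ref{spine} colors $x$ and $y$.
\end{pf}

For the rest of the section, $(G,W)$ is a minimum counterexample.

\begin{lemma} \label{cut}
If at most two edges leave a nonempty set $S\subseteq V(G)$, then $S=V(G)$.
\end{lemma}

\begin{pf}
Otherwise $G[S]$ and $G-S$ have colorings.
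For $i=1,2$, let $A_i$ and $B_i$ be the color sets of the ends of the $i$-th leaving edge in $S$ and outside $S$, respectively.
If there is no such edge, let both be empty.
Choose pairwise disjoint images, of the same sizes, for $A_1\cap A_2$, $A_1\setminus A_2$ and $A_2\setminus A_1$, in this order, avoiding $B_1\cup B_2$, $B_1$ and $B_2$, respectively.
At each step a set of size at least $5$ is available.
Extend this to a rearrangement of $\Omega$ that translates finitely many intervals, and apply it to the coloring of $G[S]$.
The two colorings now combine to a coloring of $(G,W)$, a contradiction.
\end{pf}

\begin{lemma} \label{no C8}
$G$ contains no $C_8^-$.
\end{lemma}

\begin{pf}
Suppose that it does.
By Lemma \ref{cut} and the degree bound, $G$ is $C_8^-$ or $C_8^2$.
Label the vertices $0,1,\dots,7$ in cyclic order.
Some edge of $C_8^2$ is absent or weak, and by symmetry it is $01$ or $02$.
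Assign the eleven unit intervals of $\Omega$ to the following vertex sets, using the first row for $01$ and the second row for $02$:
$$\begin{array}{ccccccccccc}
014 & 015 & 03 & 16 & 25 & 25 & 27 & 36 & 36 & 47 & 47\\
025 & 025 & 03 & 14 & 15 & 16 & 27 & 36 & 36 & 47 & 47
\end{array}$$
Each vertex occurs three times in each row.
The only edge of $C_8^2$ inside any of these sets is the absent or weak one, and it lies in two of them.
So $(G,W)$ has a coloring, a contradiction.
\end{pf}

A {\it boundary-graph} of a set $S\subseteq V(G)$ is a graph $B$, with strong and weak edges, on the vertices outside $S$ that have a neighbor in $S$, such that $\deg_B(v)\leq|N(v)\cap S|$ for every vertex $v$ of $B$.

\begin{lemma} \label{boundary}
Let $B$ be a boundary-graph of a nonempty set $S$.
Suppose that $B$ has at most one strong edge, and that the ends of such an edge are not the tips of a diamond in $(G-W)-S$.
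Then $(G-S)\cup B$ has a coloring.
\end{lemma}

\begin{pf}
This graph has maximum degree at most four and fewer vertices than $G$.
A $K_4$ of strong edges would use the strong edge of $B$ and give an excluded diamond.
A $C_8^2$ of strong edges would contradict Lemma \ref{no C8}.
So we have an admissible pair, and minimality applies.
\end{pf}

\noindent{\bf Proof of Lemma \ref{no K4}:}
Suppose that $K$ is a clique of four vertices in $G$.
It spans a weak edge.
Each vertex of $K$ has at most one neighbor outside $K$, and we list these neighbors with multiplicity.

\medskip
\noindent{\bf Claim 1:} No vertex is listed more than twice.

\noindent{\bf Proof of Claim 1:}
If $r$ is listed at least three times, then $V(G)=K\cup\{r\}$ by Lemma \ref{cut}.
As $G-W$ is $K_4$-free, any four vertices span an edge of its complement.
So this complement contains two disjoint edges or a triangle.
In the first case, color the ends of one edge with $\langle1,2,3\rangle$ and $\langle1,2,4\rangle$, the ends of the other with $\langle5,6,7\rangle$ and $\langle5,6,8\rangle$, and the last vertex with $\langle9,10,11\rangle$.
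In the second case, color the triangle with $\langle1,2,3\rangle$, $\langle1,2,4\rangle$ and $\langle1,2,5\rangle$, and the other two vertices with $\langle6,7,8\rangle$ and $\langle9,10,11\rangle$.
Either way $(G,W)$ has a coloring, a contradiction.
$\Box$

\medskip
We now find a coloring of $G-K$ to which Lemma \ref{extend K4} applies, which is a contradiction.
If the list has at most two entries, any coloring will do.
If it has three entries, then two of them are distinct.
Join these two by a weak edge and use Lemma \ref{boundary}.

So assume that there are four entries.
Let $R$ be the set of listed vertices, let $r\in R$ have the largest multiplicity, and let $H=(G-W)-K$.
Suppose that for some $s\in R\setminus\{r\}$, the vertices $r$ and $s$ are not the tips of a diamond in $H$.
Remove one occurrence of each of $r$ and $s$ from the list.
The two remaining entries are distinct, by Claim 1 and the choice of $r$.
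Join them by a weak edge, join $r$ and $s$ by a strong edge, and apply Lemma \ref{boundary}.
Any three entries include one of the two joined pairs, and the four sets $F(v)$ have an empty intersection.
So Lemma \ref{extend K4} applies.

Hence for each $s\in R\setminus\{r\}$ we may choose a diamond in $H$ with tips $r$ and $s$.
These diamonds all have the same spine.
Indeed, $r$ has at most three neighbors in $H$, so different spines for $s$ and $s'$ would have the form $pq$ and $p'q$.
Since $H$ is $K_4$-free, neither $s$ nor $s'$ is adjacent to $r$ in $H$.
Thus $r,p,p',s,s'$ would be five distinct neighbors of $q$.

Let $pq$ be the common spine and let $j=|R|$, so $j\in\{2,3\}$.
At most $(4j-4-2j)+2(3-j)=2$ edges leave $K\cup R\cup\{p,q\}$, so this set is $V(G)$.
Every edge inside $R$ is weak, because $H$ is $K_4$-free.
Color $p$ and $q$ with $\langle6,7,8\rangle$ and $\langle9,10,11\rangle$, and color $R$ with the first $j$ of the sets $\langle1,2,3\rangle$, $\langle3,4,5\rangle$, $\langle1,4,5\rangle$.
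By Claim 1, Lemma \ref{extend K4} applies again.

Therefore $G$ is $K_4$-free.
By Lemma \ref{no C8}, the pair $(G,\emptyset)$ is admissible.
It has no coloring, so $W=\emptyset$ by the minimality of $|W|$.
$\Box$

\section{Avoiding colorings}

This section gives conditions under which books and spindles have $F$-avoiding colorings.
All edges here are strong.

\begin{lemma} \label{extend book}
Consider a book with spine $xy$ and pages $a_1,a_2,a_3$.
Let $F(x)=F(y)=\emptyset$, and put $L_i=\Omega\setminus F(a_i)$.
If $|L_i|\geq 5$ and $|L_i\cap L_j|\geq 1$ for all $i,j$, then the book has an $F$-avoiding coloring.
\end{lemma}

\begin{pf}
By Lemma \ref{spine}, it is enough to find $3$-sets $\phi(a_i)\subseteq L_i$ whose union has size at most $5$.
Let $T=L_1\cap L_2\cap L_3$ and $\tau=|T|$.
If $\tau\geq 2$, choose three sets that contain a common $2$-set.

Assume that $\tau<2$.
For $\{i,j,k\}=\{1,2,3\}$, let $P_i=(L_j\cap L_k)\setminus T$.
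Then $|P_i|\geq\max\{0,1-\tau\}$, and
$$2\tau+\sum_i|P_i|=\sum_i|L_i|-|L_1\cup L_2\cup L_3|\geq 15-11=4.$$
Since $3\max\{0,1-\tau\}\leq 4-2\tau$, there are sets $Q_i\subseteq P_i$ with $|Q_i|\geq 1-\tau$ and $\sum_i|Q_i|=4-2\tau$.
The set $T\cup Q_j\cup Q_k$ lies in $L_i$ and has size $4-\tau-|Q_i|\leq 3$.
Enlarge it to a $3$-set $\phi(a_i)\subseteq L_i$.
The union of the three sets has size at most $9-2\tau-\sum_i|Q_i|=5$.
\end{pf}

In the next two lemmas, the vertices of a spindle are named as in Section 2.

\begin{lemma} \label{extend spindle}
Consider a spindle with $F(z)=\emptyset$ and $|F(v)|\leq 3$ for all $v$.
For $i=1,2$, put $C_i=F(x_i)\cap F(y_i)$ and $F_i=F(c_i)$.
Suppose that
\begin{equation} \label{spindle condition}
|(C_1\cup C_2)\cap F_1\cap F_2|\leq 1,
\end{equation}
and that one of the following holds:
\begin{enumerate}
\item[(i)] $|C_1|\leq 2$ and $|C_2|\leq 2$;
\item[(ii)] $|C_1\cap F_1|\leq 1$ and $|C_2\cap F_2|\leq 2$.
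\end{enumerate}
Then the spindle has an $F$-avoiding coloring.
\end{lemma}

\begin{pf}
There are disjoint sets $E_i\subseteq C_i\setminus F_i$ with $|E_i|=\max\{0,|C_i|-2\}\leq 1$.
Under (i) they are empty, and under (ii) we can choose $E_2$ first and then $E_1$.
Let $C=C_1\cup C_2$ and $m=|C\cap F_1\cap F_2|\leq 1$.
Define
$$R_1=E_1\cup((C\cap F_2)\setminus F_1),\qquad R_2=E_2\cup((C\cap F_1)\setminus F_2).$$
These are disjoint subsets of $C$ with $R_i\cap F_i=\emptyset$ and $|R_i|\leq 4-m$.
Distribute the remaining colors of $C\setminus(F_1\cup F_2)$ between $R_1$ and $R_2$, adding to a set only while its size is less than $3$.
This is possible because $|C|\leq 6$.
For the same reason, at most one $R_i$ has size more than $3$.
Its excess is at most $1-m$, and we delete that amount from $R_i\setminus E_i$.
Now $|C\setminus(R_1\cup R_2)|\leq m+(1-m)=1$.

Enlarge $R_1$ and $R_2$ greedily to disjoint $3$-sets $\phi(c_1)$ and $\phi(c_2)$ that avoid $F_1$ and $F_2$, respectively.
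The sets $V_i=\phi(c_i)\cup C_i$ satisfy $|V_i|\leq 3+|C_i\setminus E_i|\leq 5$ and $|V_1\cup V_2|\leq 7$.
Enlarge them to $5$-sets $U_1$ and $U_2$ inside a common $7$-set.
Then $U_1\cap U_2$ contains a $3$-set, which we take as $\phi(z)$.
Finally, color $x_i$ and $y_i$ by Lemma \ref{spine} with $U=U_i$.
\end{pf}

\begin{lemma} \label{extend chord}
Consider a spindle with the additional edge $c_1x_2$.
Suppose that $F(x_1)=F(y_1)$ is a $3$-set, that $|F(c_2)|,|F(y_2)|\leq 3$, and that $F(z)=F(c_1)=F(x_2)=\emptyset$.
Then this graph has an $F$-avoiding coloring.
\end{lemma}

\begin{pf}
Write $C=F(x_1)$, $P=F(c_2)$ and $Q=F(y_2)$.
Choose disjoint $1$-sets $A$ and $B$ that avoid $C\cup P$ and $C\cup Q$, respectively.
Split the $6$-set $T=\Omega\setminus(C\cup A\cup B)$ between $x_1$ and $y_1$.

Suppose first that $|(P\cap Q)\setminus C|\leq 2$.
Then $T\setminus P$ and $T\setminus Q$ have size at least $3$, and their union has size at least $4$.
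So there are disjoint $2$-sets $A'\subseteq T\setminus P$ and $B'\subseteq T\setminus Q$.
Take a $2$-set $C'\subseteq C$, and put
$$\phi(z)=C'\cup A,\quad \phi(c_1)=C'\cup B,\quad \phi(c_2)=A\cup A',\quad \phi(y_2)=B\cup B'.$$

Otherwise $|C\cap P|<1$ and $|C\cap Q|<1$.
Choose pairwise disjoint $1$-sets $A'\subseteq T\setminus P$, $B'\subseteq T\setminus Q$, $A''\subseteq C\setminus P$ and $B''\subseteq C\setminus Q$, and put
\begin{align*}
\phi(z)&=(C\setminus B'')\cup A, & \phi(c_2)&=A\cup A'\cup A'',\\
\phi(c_1)&=(C\setminus A'')\cup B, & \phi(y_2)&=B\cup B'\cup B''.
\end{align*}

In both cases $\phi(z)$ and $\phi(c_1)$ avoid $T$, the path $zy_2c_2c_1$ is properly colored, and its four sets have a union of size at most $8$.
So a $3$-set remains for $x_2$.
\end{pf}

\section{Books and diamonds}

We now prove Lemma \ref{no diamond}.
Throughout this section, $(G,W)$ is a minimum counterexample.
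By Lemma \ref{no K4}, all edges of $G$ are strong and the tips of every diamond are non-adjacent.

Let $D=(xy;a,b)$ be a diamond in $G$.
Each of $x$ and $y$ has at most one neighbor outside $D$.
When these exist, we denote them by $x'$ and $y'$ and call them the {\it outer neighbors} of $D$.
Let $G_D$ be obtained from $G-\{x,y\}$ by identifying $a$ and $b$ into a vertex $v_D$.
Then $G_D$ has maximum degree at most four, and every $K_4$ or $C_8^2$ in $G_D$ contains $v_D$.

\begin{lemma} \label{common edge}
Let $H$ be a graph of maximum degree at most four, and let $v$ be a vertex that lies in every $K_4$ of $H$.
If $K$ is a $K_4$ of $H$, then some edge of $K$ incident with $v$ lies in every $K_4$ of $H$.
\end{lemma}

\begin{pf}
The copies of $K_4$ correspond to the triangles in $N_H(v)$, which has at most four vertices.
Three such triangles would make $N_H(v)$ a $K_4$ that misses $v$.
So there are at most two of them, and they share a vertex.
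\end{pf}

\begin{lemma} \label{contract}
Every diamond $D=(xy;a,b)$ in $G$ satisfies the following.
\begin{enumerate}
\item If $e$ is an edge incident with $v_D$ and $\psi$ is a coloring of $(G_D,\{e\})$, then $x'$ and $y'$ exist and $\psi(x')\cap\psi(y')\neq\emptyset$.
\item $G_D$ contains no $C_8^2$.
\item If $G_D$ contains $K_4$, then $D$ is a side of a spindle in $G$.
\end{enumerate}
\end{lemma}

\begin{pf}
Suppose that Statement 1 fails, and restrict $\psi$ to $G-V(D)$.
Then $F(x)\cap F(y)=\emptyset$.
Some $1$-set contained in $\psi(v_D)$ avoids $F(a)\cup F(b)$.
Since $|F(a)|,|F(b)|\leq 6$, we can enlarge it to $3$-sets $\phi(a)$ and $\phi(b)$ that avoid $F(a)$ and $F(b)$, respectively.
Their union has size at most $5$.
So Lemma \ref{spine} completes a coloring of $G$, a contradiction.

Suppose that $G_D$ contains $C_8^2$, and let $S$ consist of $V(D)$ and the seven vertices of this copy other than $v_D$.
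Only $x$ and $y$ can have neighbors outside $S$, so $S=V(G)$ by Lemma \ref{cut}.
Each of the seven vertices has four neighbors in $G-\{x,y\}$, so $D$ has no outer neighbors.
But $G_D=C_8^2$ with one weak edge at $v_D$ is an admissible pair, and it has a coloring by minimality.
This contradicts Statement 1.

Finally, a $K_4$ in $G_D$ gives a triangle in $G-V(D)$ in which each vertex is adjacent to $a$ or $b$.
Each tip has at most two neighbors outside $D$.
So one tip is adjacent to two vertices of the triangle, and the other tip is adjacent to the third.
This is a spindle with side $D$.
\end{pf}

\begin{lemma} \label{no book}
$G$ contains no book.
\end{lemma}

\begin{pf}
We first deal with books that contain a side of a spindle.

\medskip
\noindent{\bf Claim 1:} No side of a spindle in $G$ is contained in a book.

\noindent{\bf Proof of Claim 1:}
Let $S$ be the vertex set of a spindle, named as in Section 2, and suppose that $x_1y_1$ is the spine of a book with pages $z,c_1,d$.
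The pages are pairwise non-adjacent, so $d\notin S$.
Since $z,x_1,y_1$ already have four neighbors each, $G[S]$ is either the spindle or, up to symmetry, the spindle together with $c_1x_2$.
In the latter case, any coloring of $G-S$ extends to $G$ by Lemma \ref{extend chord}.
So the spindle is induced.

We find a coloring $\psi$ of $G-S$ that satisfies (\ref{spindle condition}) and condition (ii) of Lemma \ref{extend spindle}, which is a contradiction.
Let $T=\{x_2,y_2,c_2\}$.
In the notation of that lemma, $C_1=\psi(d)$ and $C_2\cap F_2=\bigcap_{v\in T}F(v)$.
The set $F_1$ does not depend on $\psi(d)$.

Suppose first that $d$ has a neighbor in $T$.
Then $d$ has at most one neighbor outside $S$, and some $t\in T$ is not adjacent to $d$.
Take any coloring $\psi$ of $G-S-d$.
Choose $E\subseteq F_1$ with $|E|\leq 1$ and $|F_1\setminus E|\leq 2$.
Let $\psi(d)$ avoid $F_1\setminus E$, the set $F(t)$, and the colors of the neighbor of $d$ outside $S$, if there is one.
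These have total size at most $8$.
Now $C_1\cap F_1\subseteq E$ and $C_2\cap F_2\subseteq\psi(d)\cap F(t)=\emptyset$, as required.

Suppose next that $d$ has no neighbor in $T$.
Let $D=(x_1y_1;z,c_1)$, so $T\cup\{v_D\}$ is a clique in $G_D$.
By Lemma \ref{common edge}, some edge $e$ from $v_D$ to $T$ lies in every $K_4$ of $G_D$.
By Statement 2 of Lemma \ref{contract}, the pair $(G_D,\{e\})$ is admissible.
So it has a coloring $\psi$, and we define $F$ from the restriction of $\psi$ to $G-S$.
The sets $\psi(v)$ with $v\in T$ have a union of size $9$, and they avoid $C_2\cap F_2$.
Hence $|C_2\cap F_2|\leq 2$.
Together with $\psi(v_D)$ they have a union of size at least $10$, and all four sets avoid $C_2\cap F_1\cap F_2$.
So there is a set $E$ with
$$C_2\cap F_1\cap F_2\subseteq E\subseteq F_1,\qquad |E|\leq 1,\qquad |F_1\setminus E|\leq 2.$$
Recolor $d$ so that it avoids $F_1\setminus E$ and the colors of its at most two neighbors outside $S$.
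This changes none of $C_2,F_1,F_2$.
Now both $C_1\cap F_1$ and $(C_1\cup C_2)\cap F_1\cap F_2$ lie in $E$, as required.
$\Box$

\medskip
Suppose that $G$ contains a book with spine $xy$, pages $a_1,a_2,a_3$ and vertex set $S$.
For $\{i,j,k\}=\{1,2,3\}$, let $D_i=(xy;a_j,a_k)$.
By Claim 1 and Lemma \ref{contract}, the pair $(G_{D_i},\emptyset)$ is admissible, so it has a coloring.
In the restriction $\psi_i$ of this coloring to $G-S$, some $3$-set is unused on the neighbors of $a_j$ and $a_k$, namely the color set of $v_{D_i}$.

We let these three colorings cooperate.
Divide $\Omega$ into three intervals of equal length, and place on the $i$-th interval a copy of $\psi_i$ scaled by $1/3$.
The union of the three copies is a coloring of $G-S$.
For this coloring, any two of the sets $L_i=\Omega\setminus F(a_i)$ share a $1$-set.
Also $|L_i|\geq 5$, since a page has at most two neighbors outside $S$.
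By Lemma \ref{extend book}, $G$ has a coloring, a contradiction.
\end{pf}

By Lemma \ref{no book}, the two outer neighbors of a diamond are distinct whenever both exist.

\begin{lemma} \label{forced}
Every diamond $D=(xy;a,b)$ in $G$ satisfies the following.
\begin{enumerate}
\item[(D1)] $D$ is a side of a spindle.
\item[(D2)] Both outer neighbors exist, and they are the tips of a diamond disjoint from $D$.
\item[(D3)] Some outer neighbor of $D$ is adjacent to a tip of $D$.
\end{enumerate}
\end{lemma}

\begin{pf}
Suppose that $G_D$ is $K_4$-free.
Add the weak edge $x'y'$ to $G_D$ if both outer neighbors exist.
Each of them has lost a neighbor, so the maximum degree stays at most four.
By Statement 2 of Lemma \ref{contract}, we obtain an admissible pair, which has a coloring $\psi$.
Restrict $\psi$ to $G-V(D)$, and give $\psi(v_D)$ to both $a$ and $b$.
Since $|F(x)\cap F(y)|\leq 2$, Lemma \ref{spine} completes a coloring of $G$, a contradiction.
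So $G_D$ contains $K_4$, and (D1) follows from Statement 3 of Lemma \ref{contract}.

Suppose that (D2) fails.
Let $H$ be $G_D$ together with the edge $x'y'$ if both outer neighbors exist, and let $H=G_D$ otherwise.
A $K_4$ in $H-v_D$ would use $x'y'$ and give (D2).
So every $K_4$ of $H$ contains $v_D$, and by Lemma \ref{common edge} they all contain some edge $e$ incident with $v_D$.
A copy of $C_8^2$ in $H$ contains $v_D$ by Lemma \ref{no C8}, and hence it also contains $e$.
So $(H,\{e\})$ is admissible and has a coloring.
This contradicts Statement 1 of Lemma \ref{contract}.

For (D3), let $D'$ be the diamond given by (D2).
By (D1), it is a side of a spindle, and we may assume that the apex is $x'$.
The two neighbors of $x'$ outside $D'$ form the spine of the other side.
One of them is $x$, so the other belongs to $\{y,a,b\}$.
It is not $y$, because $x'\neq y'$.
\end{pf}

\noindent{\bf Proof of Lemma \ref{no diamond}:}
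Suppose that $G$ contains a diamond $D=(xy;a,b)$.
By (D2), there is a diamond $(st;x',y')$ disjoint from $D$.
By (D3), we may assume that $x'$ is adjacent to $a$.
Then $(xa;y,x')$ is a diamond.
By (D2), its outer neighbors are $b$ and a neighbor $c$ of $a$, and there is a diamond $D^*=(pq;b,c)$ disjoint from $\{x,y,a,x'\}$.
Thus $D$, $D^*$ and the edge $ac$ form a spindle with apex $b$.
Let $S$ be its vertex set.
We have $x'\notin S$ and
$$\begin{array}{ll}
N(x)=\{y,a,b,x'\}, & N(a)=\{x,y,c,x'\},\\
N(b)=\{x,y,p,q\}, & N(x')=\{x,a,s,t\}.
\end{array}$$

\noindent{\bf Claim 1:} $y'\notin S$, and hence the spindle is induced.

\noindent{\bf Proof of Claim 1:}
Otherwise we may assume that $y'=c$ or $y'=p$.
If $y'=c$, then $N(c)=\{a,y,p,q\}$, so $\{s,t\}=\{p,q\}$.
Then $b,c,x'$ are the pages of a book, contrary to Lemma \ref{no book}.
If $y'=p$, then $N(p)=\{y,b,q,c\}$, so $\{s,t\}=\{q,c\}$.
Then $G$ contains the square of the $8$-cycle $b\,y\,x\,a\,x'c\,q\,p$, contrary to Lemma \ref{no C8}.
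$\Box$

\medskip
By (D2) and Claim 1, the outer neighbors $p'$ and $q'$ of $D^*$ exist and lie outside $S$.
Neither is adjacent to $b$.
So by (D3), we may assume that $p'$ is adjacent to $c$.

\medskip
\noindent{\bf Claim 2:} The vertices $x'$ and $p'$ are distinct, and they are not the tips of a diamond in $G-S$.

\noindent{\bf Proof of Claim 2:}
If $x'=p'$, then $\{s,t\}=\{p,c\}$ and $N(c)=\{a,p,q,x'\}$.
As $y'$ is a neighbor of $c$ other than $x'$, this contradicts Claim 1.
If $x'$ and $p'$ are the tips of a diamond in $G-S$, then its spine is $st$.
So $s,t\notin S$, and $p'=y'$ by Lemma \ref{no book}.
Then $p'$ has the five neighbors $y,p,c,s,t$, which is impossible.
$\Box$

\medskip
Let $B$ consist of the strong edge $x'p'$ and the weak edges $x'y'$ and $p'q'$.
The six ends of these edges correspond to the six edges $ax'$, $cp'$, $xx'$, $yy'$, $pp'$, $qq'$ that leave $S$.
So $B$ is a boundary-graph of $S$.
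By Claim 2 and Lemma \ref{boundary}, $(G-S)\cup B$ has a coloring.
For this coloring,
$$F(a)\cap F(c)=\emptyset,\qquad |F(x)\cap F(y)|\leq 2,\qquad |F(p)\cap F(q)|\leq 2.$$
So (\ref{spindle condition}) and condition (i) of Lemma \ref{extend spindle} hold, and the coloring extends to $G$.
This contradiction proves the lemma.
$\Box$

\section{Concluding remarks}

Theorem \ref{strong main} is stronger than Theorem \ref{main}, since it covers graphs that contain $K_4$ or $C_8^2$, provided that each copy has a weak edge.
The overlap allowed on weak edges cannot be reduced.
To see this, consider $C_8^2$ with a single weak edge $uv$.
A color appears on at most three vertices if it appears on both $u$ and $v$, and on at most two vertices otherwise.
Hence $24\leq 22+|\phi(u)\cap\phi(v)|$.

Our proof gives no bound on the number of colors, because Lemma \ref{diamond-free} rests on duality and Lemma \ref{no book} subdivides the palette.
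We do not know whether there is an integer $t$ such that every graph in Theorem \ref{main} has an $(11t:3t)$-coloring.
We also do not know the best constant in Lemma \ref{diamond-free}, as the extremal graph $C_{11}^2$ contains diamonds.
Finally, it would be interesting to decide whether the bound in Theorem \ref{main} can be lowered after finitely many further subgraphs are excluded.

\end{document}
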